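\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Watanabe's Bold Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{FACTS}

\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Tr}{{\rm Tr}}

\title{The subrings of quadratic complete intersections\\ and Watanabe's bold conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Watanabe's ``bold conjecture'' that every Artinian complete intersection is a subring of a quadratic complete intersection of the same socle degree. Over an algebraically closed field of characteristic zero, the least socle degree of a counterexample is six, and in five or more variables the general complete intersection is a counterexample for almost all choices of degrees. We also prove that the conjecture becomes true, after one variable is adjoined, whenever the degrees of the generators are powers of two.
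\end{abstract}

\section{Introduction}

The main open problem on Lefschetz properties is whether, in characteristic zero, every standard graded Artinian complete intersection has the strong Lefschetz property (see \cite{HMMNWW}, and \cite{BMMN} for recent progress on the weak form). One way to obtain the property for a given algebra is to put the algebra inside a complete intersection of quadrics. The model is the inclusion
\[
K[x_1,\dots,x_r]/(x_1^{n_1+1},\dots,x_r^{n_r+1})\longrightarrow K[\{y_{ij}\}]/(\{y_{ij}^2\}),\qquad
x_i\mapsto y_{i1}+\dots+y_{in_i}.
\]
The two algebras have the same socle degree, and the sum of the variables is a strong Lefschetz element for the larger one, so the smaller one inherits the property. Harima, Wachi and Watanabe \cite{HWW} extended this argument to the invariants, under Young subgroups, of a four-parameter family of quadratic complete intersections. Their examples suggested that quadrics might account for all complete intersections, and in 2015 Watanabe made the following conjecture (see \cite[\S1]{McD} and \cite[Conjecture~6.15]{IMMSW}).

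\begin{conjecture}
Every standard graded Artinian complete intersection is a graded subalgebra of a quadratic complete intersection of the same socle degree.
\end{conjecture}

McDaniel \cite{McD} proved it when the generators are products of linear forms. Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe \cite[Theorem~6.16]{IMMSW} proved it, by means of cohomological blow-ups, for a class in which quadratic factors are also allowed.

We show that the conjecture is false. Over any field, the complete intersection
\begin{equation}\label{example}
A^{\circ}=K[x,y_1,y_2,y_3,y_4]/\bigl(y_1^2,\ y_2^2,\ y_3^2,\ y_4^2,\ x^3-y_1y_2(y_3+y_4)\bigr)
\end{equation}
is not a graded subalgebra of any quadratic complete intersection, whatever its socle degree. The obstruction comes from a height estimate for the linear coefficients which express a cubic in terms of quadrics. For complete intersections defined by quadrics and one cubic, the estimate gives a necessary and sufficient condition.

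Now let $K$ be algebraically closed of characteristic zero. We prove that no counterexample has smaller socle degree than $A^\circ$. A count of parameters shows that in five or more variables failure is the rule. Nevertheless a part of the conjecture survives. If the degrees of the generators of $A$ are powers of two, then for some $m$ the algebra $A[z]/(z^{m+1})$ is a subring of a quadratic complete intersection of the same socle degree. The new variable cannot be dispensed with, but it does no harm, because the strong Lefschetz property descends from $A[z]/(z^{m+1})$ to $A$. Before this result, embeddings of this generality were known only for generators which factor.

The main results are Theorems~\ref{main1} and~\ref{main2} in \S4. General complete intersections and the role of the powers of two are treated in \S5, and a factorization lemma needed in low socle degree is proved in the Appendix. We do not settle the Lefschetz conjecture itself. Our results show that it cannot be reduced to the quadratic case by embeddings, and they give a large class for which the embeddings do exist.

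\section{Definitions}

Throughout, $K$ is a field. Unless otherwise stated, algebras are graded and generated in degree one over $K$, and homomorphisms preserve degrees. We write $R=K[x_1,\dots,x_n]$.

\begin{definition}
A {\bf complete intersection of type} $(d_1,\dots,d_r)$ is an algebra $R/(f_1,\dots,f_r)$, where the $f_i$ form a regular sequence of forms of degrees $d_i\geq 2$. It is Artinian if and only if $r=n$. It is {\bf quadratic} if all $d_i$ are equal to $2$.
\end{definition}

\begin{definition}
An {\bf embedding} is an injective homomorphism. An embedding of one Artinian Gorenstein algebra in another is {\bf full} if the two have the same socle degree.
\end{definition}

Thus the bold conjecture asks for a full embedding in a quadratic complete intersection. (In \cite{McD} the word ``embedding'' is reserved for full embeddings.)

\begin{definition}
Let $A$ be an Artinian Gorenstein algebra of socle degree $c$. A linear form $l$ is a {\bf strong Lefschetz element} if $\times l^{c-2i}:A_i\to A_{c-i}$ is bijective for all $i\leq c/2$. If there is such a form, then $A$ has the {\bf strong Lefschetz property} (SLP).
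\end{definition}

The case $m=0$ of the next statement is the Gorenstein case of the Subring Theorem of \cite[\S2]{HWW}.

\begin{proposition}\label{subring}
Let $A$ and $B$ be Artinian Gorenstein algebras, and let $A[z]/(z^{m+1})\to B$ be a full embedding. If its image contains a strong Lefschetz element for $B$, then $A$ has the SLP.
\end{proposition}

\begin{proof}
Let $c$ be the socle degree of $A$, so that $B$ has socle degree $c+m$. Write the Lefschetz element as $l+\gamma z$ with $l\in A_1$ and $\gamma\in K$. Suppose that $a\in A_i$, $i\leq c/2$, and $l^{c-2i}a=0$. Each term in the expansion of $(l+\gamma z)^{c+m-2i}$ is divisible by $l^{c-2i}$ or by $z^{m+1}$. Hence $(l+\gamma z)^{c+m-2i}a=0$, and so $a=0$. Since $\dim A_i=\dim A_{c-i}$, the assertion follows.
\end{proof}

\section{Complete intersections and the square roots of quadrics}

We first list the standard facts which will be used (see, e.g., \cite{BH} for the first four).

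\begin{fact}\label{facts}
\begin{enumerate}
\item\label{f_height}
Forms $f_1,\dots,f_r$ of positive degree in a polynomial ring are a regular sequence if and only if they generate an ideal of height $r$. If a space $Q$ of quadrics is spanned by a regular sequence, then any linearly independent elements of $Q$ are a regular sequence.
\item\label{f_hilb}
A complete intersection of type $(d_1,\dots,d_r)$ in $n$ variables has Hilbert series $\prod_i(1-t^{d_i})/(1-t)^n$ and multiplicity $\prod_i d_i$. If it is Artinian, it is Gorenstein of socle degree $\sum_i(d_i-1)$. In particular an Artinian quadratic complete intersection in $N$ variables has socle degree $N$ and length $2^N$.
\item\label{f_socle}
If $A$ is Artinian Gorenstein of socle degree $c$, the pairings $A_i\times A_{c-i}\to A_c$ are perfect. Hence a homomorphism defined on $A$ is injective if and only if it does not vanish on $A_c$.
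\item\label{f_monic}
If $T$ is a complete intersection and $p\in T[y]$ is homogeneous and monic in $y$ of degree $e\geq2$, then $T[y]/(p)$ is a complete intersection, free over $T$ with basis $1,y,\dots,y^{e-1}$.
\item\label{f_waring}
If $K$ is algebraically closed of characteristic zero, every form of degree $k\geq1$ is a sum of $k$-th powers of linear forms.
\end{enumerate}
\end{fact}

The next proposition is essentially known \cite{McD,IMMSW}. We need it in all dimensions, so we give a short proof. As in \cite{IMMSW}, the degrees are lowered by adjoining one variable at a time.

\begin{proposition}\label{split}
Let $A=R/(f_1,\dots,f_r)$ be a complete intersection in which each $f_i$ is a product of linear and quadratic forms. Then $A$ has an embedding in a quadratic complete intersection which is a finite $A$-module. If $A$ is Artinian, this embedding is full.
\end{proposition}

\begin{proof}
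We use induction on $\sum(d_i-2)$, where $d_i=\deg f_i$. If this number is zero there is nothing to prove. Otherwise we may assume that $d_r\geq3$. Write $f_r=qh$, where $q$ is a quadric and $h$ is again a product of linear and quadratic forms. Put
\[
T=R/(f_1,\dots,f_{r-1}),\qquad T'=T[y]/(y^2-q)=T\oplus Ty .
\]
The element $f_r=y\cdot yh$ is a nonzerodivisor on the free $T$-module $T'$, hence so is $yh$. Moreover $yhT'=Tf_r\oplus Thy$. Therefore $A'=T'/(yh)$ is a complete intersection, and
\[
A'=A\oplus \bigl(T/(h)\bigr)y
\]
is a finite extension of $A$. The generator $f_r$ has been replaced by $y^2-q$ and $yh$, of degrees $2$ and $d_r-1$. This lowers $\sum(d_i-2)$ by one and leaves $\sum(d_i-1)$ unchanged. The induction hypothesis applies to $A'$.
\end{proof}

By a {\bf tower} over an algebra $T$ we mean an algebra obtained from $T$ by finitely many steps of the form $T'\mapsto T'[y]/(y^2-q)$ with $q\in T'_2$. A tower over $T$ is a finite free $T$-module, and a tower over a tower is a tower.

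\begin{lemma}\label{roots}
Assume that $K$ is algebraically closed. Let $T$ be an algebra and let $f\in T_d$, where $d$ is a power of two. Then, in some tower over $T$, the element $f$ is the $d$-th power of a linear form.
\end{lemma}

\begin{proof}
First suppose that $f=\lambda_1\cdots\lambda_d$ is a product of linear forms. We use induction on $d$, the case $d=1$ being trivial. Adjoin $y_1,\dots,y_{d/2}$ with $y_j^2=\lambda_{2j-1}\lambda_{2j}$. Then $f=(y_1\cdots y_{d/2})^2$, and $y_1\cdots y_{d/2}$ is a $(d/2)$-th power of a linear form in a further tower.

In general $f$ is a sum of products of $d$ linear forms, and we use induction on the number of summands. If there are at least two, we pass to a tower in which two of them are $u^d$ and $v^d$, with $u,v$ linear. The binary form $u^d+v^d$ is a product of $d$ linear forms, since $K$ is algebraically closed. So the number of summands drops by one.
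\end{proof}

\section{Main results}

We begin with the obstruction. In the next proposition and in Theorem~\ref{criterion} the field $K$ is arbitrary, and the ambient quadratic complete intersection need not be Artinian.

\begin{proposition}\label{height}
Let $I\subset R$ be a homogeneous ideal with $I_0=I_1=0$, and put $k=\dim I_2$. Suppose that $R/I$ has an embedding in a quadratic complete intersection. Then for every cubic $f\in I$ there are linear forms $\lambda_1,\dots,\lambda_s\in R$, with $s\leq n-k$, such that
\[
f\in(\lambda_1,\dots,\lambda_s)+I_2R .
\]
\end{proposition}

\begin{proof}
Let the quadratic complete intersection be $P/QP$, where $P$ is a polynomial ring and $Q\subset P_2$ is spanned by a regular sequence. The embedding identifies $R_1$ with a subspace of $P_1$. Thus $R\subset P$ and $I=R\cap QP$, and in particular $I_2\subset Q$. Let $g_1,\dots,g_k$ be a basis of $I_2$. Write
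\begin{equation}\label{expression}
f=\sum_{j=1}^{r}\lambda_jq_j+\sum_{i=1}^k\mu_ig_i,\qquad \lambda_j,\mu_i\in P_1,\quad q_j\in Q,
\end{equation}
with $r$ as small as possible. By minimality $\lambda_1,\dots,\lambda_r$ are linearly independent, and so are $g_1,\dots,g_k,q_1,\dots,q_r$. By FACTS~\ref{facts}\,(\ref{f_height}) the latter elements are a regular sequence.

Let $\Lambda$ be the span of the $\lambda_j$ and put $s=\dim(\Lambda\cap R_1)$. We change the basis of $\Lambda$, and make the dual change in the $q_j$, so that $\lambda_1,\dots,\lambda_s$ lie in $R_1$. Then $\lambda_{s+1},\dots,\lambda_r$ are linearly independent modulo $R_1$. Let $\gp\subset P$ be the ideal generated by $R_1+\Lambda$. It is a prime ideal of height $n+r-s$.

The forms $f$ and $g_i$ belong to $R$ and have degree at least two, so they lie in $\gp^2$. By \eqref{expression},
\[
\sum_{j=1}^r\lambda_jq_j\in\gp^2 .
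\]
Now $\gp/\gp^2$ is a free $P/\gp$-module, and $\lambda_1,\dots,\lambda_r$ are part of a basis. Hence every $q_j$ lies in $\gp$. So $\gp$ contains the regular sequence $g_1,\dots,g_k,q_1,\dots,q_r$, and
\[
k+r\leq n+r-s,\qquad\mbox{that is,}\qquad s\leq n-k .
\]
Finally, there is a homomorphism $P\to R$ which is the identity on $R$ and sends $\lambda_{s+1},\dots,\lambda_r$ to zero. Applying it to \eqref{expression} gives the assertion.
\end{proof}

\begin{theorem}\label{criterion}
Let $A=R/(g_1,\dots,g_{n-1},f)$ be an Artinian complete intersection of type $(2,\dots,2,3)$. The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $A$ has a full embedding in a quadratic complete intersection.
\item[(2)] $A$ has an embedding in a quadratic complete intersection.
\item[(3)] $f\in(\lambda,g_1,\dots,g_{n-1})$ for some linear form $\lambda\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
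Clearly (1) implies (2). Proposition~\ref{height} with $k=n-1$ shows that (2) implies (3). If (3) holds, we may replace $f$ by the product of $\lambda$ and a quadric without changing the ideal. Then (1) follows from Proposition~\ref{split}.
\end{proof}

\begin{theorem}\label{main1}
\begin{enumerate}
\item[(1)] Over any field, the algebra $A^\circ$ of \eqref{example} has no embedding in a quadratic complete intersection. Watanabe's bold conjecture fails in every socle degree $c\geq6$ and in every embedding dimension $n\geq5$.
\item[(2)] If $K$ is algebraically closed of characteristic zero, the conjecture holds for all complete intersections of socle degree $c\leq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The algebra $A^\circ$ is an Artinian complete intersection of type $(2,2,2,2,3)$. Put $f=x^3-y_1y_2(y_3+y_4)$, and suppose that $f\in(\lambda,y_1^2,\dots,y_4^2)$ for a linear form $\lambda$. Since $f\notin(y_1,\dots,y_4)$, the form $\lambda$ involves $x$. So we may take $\lambda=x-\sum t_iy_i$. Substituting $\sum t_iy_i$ for $x$, we get
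\[
6\sum_{i<j<k}t_it_jt_k\,y_iy_jy_k=y_1y_2y_3+y_1y_2y_4\qquad\mbox{in }K[y_1,\dots,y_4]/(y_1^2,\dots,y_4^2).
\]
The equations $6t_1t_2t_3=6t_1t_2t_4=1$ show that $6$ and all the $t_i$ are nonzero. This contradicts $6t_1t_3t_4=0$. By Theorem~\ref{criterion}, $A^\circ$ has no embedding in a quadratic complete intersection.

The same is then true of any algebra which contains $A^\circ$. Now $A^\circ$ has socle degree $6$ and embedding dimension $5$. For $j\geq0$ the complete intersection $A^\circ[w_1,\dots,w_j]/(w_1^2,\dots,w_j^2)$ has socle degree $6+j$ and embedding dimension $5+j$.

(2) By Proposition~\ref{split} it suffices to find generators which are products of linear and quadratic forms. This is clear if $n\leq2$ or if all generators are quadrics. The remaining types with $\sum(d_i-1)\leq5$ are
\[
(2,2,3),\qquad(2,2,4),\qquad(2,2,2,3),\qquad(2,3,3).
\]
In each case Lemma~\ref{linear_factor} in the Appendix shows that the last generator has a linear factor modulo the other generators. This settles $(2,2,3)$ and $(2,2,2,3)$. For $(2,2,4)$ we apply the lemma once more, to the cubic cofactor. For $(2,3,3)$ we first replace one cubic by a reducible one, and then apply the lemma to the other cubic.
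\end{proof}

\begin{example}
Let $K$ be algebraically closed of characteristic zero. The algebra $A^\circ$ has the Hilbert function
\[
(1\ \ 5\ \ 11\ \ 14\ \ 11\ \ 5\ \ 1).
\]
It is free over $K[y_1,\dots,y_4]/(y_1^2,\dots,y_4^2)$ with fiber $K[x]/(x^3)$. So it has the SLP by the Flat Extension Theorem \cite[Theorem~4.10]{HMMNWW}. If the cubic is changed to $x^3-y_1y_2y_3$, the resulting algebra does have a full embedding, because $6y_1y_2y_3\equiv(y_1+y_2+y_3)^3$ modulo the squares.
\end{example}

\begin{remark}
The conjecture is not saved by allowing maps which do not preserve degrees. Let $\phi:A\to B$ be any injective $K$-algebra map between Artinian Gorenstein algebras of the same socle degree $c$. The associated graded map, taken with respect to the maximal ideals, agrees with $\phi$ on $A_c$. By FACTS~\ref{facts}\,(\ref{f_socle}) it is a full embedding.
\end{remark}

We turn to the positive result.

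\begin{theorem}\label{main2}
Assume that $K$ is algebraically closed. Let $A=R/(f_1,\dots,f_r)$ be a complete intersection in which each $f_i$ is a product of forms whose degrees are powers of two $(1,2,4,8,\dots)$.
\begin{enumerate}
\item[(1)] $A$ has an embedding in a quadratic complete intersection which is a finite $A$-module.
\item[(2)] If $A$ is Artinian and $K$ has characteristic zero, then for some $m\geq0$ the algebra $A[z]/(z^{m+1})$ has a full embedding in a quadratic complete intersection.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first part]
Apply Lemma~\ref{roots} to the factors of the $f_i$, one after another. We obtain a tower $R'$ over $R$ in which every $f_i$ is a product of linear forms. Since $R'$ is free over $R$, the sequence $f_1,\dots,f_r$ is regular on $R'$, and $A'=R'/(f_1,\dots,f_r)$ is a finite free extension of $A$. The algebra $A'$ is a complete intersection, defined by the quadrics of the tower together with products of linear forms. Proposition~\ref{split} applies to $A'$.
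\end{proof}

This construction raises the socle degree. The second part of the theorem follows at once from the first and from Proposition~\ref{stable} below, which shows that one new variable always makes up the difference.

\begin{lemma}\label{units}
Assume that $K$ is algebraically closed of characteristic zero. Let $B$ be an Artinian algebra with maximal ideal $\gm$. Then every element of $1+\gm$ is a product of elements $1-\alpha$ with $\alpha\in B_1$.
\end{lemma}

\begin{proof}
We prove this for $u\in1+\gm^k$ by descending induction on $k\geq1$. For large $k$ we have $u=1$. By FACTS~\ref{facts}\,(\ref{f_waring}) the component of $u$ in degree $k$ can be written as $-\sum_j\lambda_j^k$ with $\lambda_j\in B_1$. Then $u=u'\prod_j(1-\lambda_j^k)$ with $u'\in1+\gm^{k+1}$, and $1-\lambda_j^k=\prod_{\zeta^k=1}(1-\zeta\lambda_j)$.
\end{proof}

\begin{proposition}\label{stable}
Assume that $K$ is algebraically closed of characteristic zero. For an Artinian Gorenstein algebra $A$ the following conditions are equivalent.
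\begin{enumerate}
\item[(1)] $A$ has an embedding in an Artinian quadratic complete intersection.
\item[(2)] For some $m\geq0$, $A[z]/(z^{m+1})$ has a full embedding in a quadratic complete intersection.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (2) implies (1). Conversely, let $A\subset B$ be as in (1). Let $c$ and $c+e$ be the socle degrees of $A$ and $B$. If $e=0$ we take $m=0$, so assume that $e\geq1$. Let $\sigma$ span $A_c$, and choose $b\in B_e$ with $\sigma b\neq0$. By Lemma~\ref{units} there are $\alpha_0,\dots,\alpha_N\in B_1$ such that
\[
\prod_{j=0}^N(1-\alpha_j)=(1+b)^{-1}.
\]
We may assume that $N\geq1$, by allowing some $\alpha_j$ to be zero. Put
\[
C=B[z]\Big/\Bigl(\prod_{j=0}^N(z-\alpha_j)\Bigr).
\]
This is a complete intersection of socle degree $c+e+N$, free over $B$ with basis $1,z,\dots,z^N$. (It is modelled on the cohomology ring of a projective bundle with total Segre class $1+b$; cf.\ \cite[\S3]{Fulton}.)

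Let $\pi:C\to B$ be the $B$-linear map which takes the coefficient of $z^N$, and put $s_i=\pi(z^{N+i})\in B_i$. We have $s_0=1$, and $\pi(z^j)=0$ for $j<N$. So the defining relation of $C$, multiplied by the powers of $z$, gives
\[
\Bigl(\sum_{i\geq0}s_i\Bigr)\prod_{j=0}^N(1-\alpha_j)=1 .
\]
Hence $\sum_is_i=1+b$. In particular $s_e=b$, and $s_i=0$ for $i>e$.

An element $w\in C$ with $\pi(wz^j)=0$ for all $j\geq0$ is zero, as one sees by looking at its highest nonzero coefficient. Put $m=N+e$. Then $\pi(z^{m+1}z^j)=s_{e+1+j}=0$ for all $j\geq 0$, and so $z^{m+1}=0$ in $C$. We obtain a homomorphism
\[
A[z]/(z^{m+1})\longrightarrow C .
\]
It does not vanish on the socle generator $\sigma z^m$, since $\pi(\sigma z^m)=\sigma b\neq0$. So it is injective, and both algebras have socle degree $c+m$. Finally $C$ is defined by quadrics and one product of linear forms. By Proposition~\ref{split} it has a full embedding in a quadratic complete intersection.
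\end{proof}

This completes the proof of Theorem~\ref{main2}. For the Artinian algebras of that theorem, Proposition~\ref{subring} reduces the SLP to finding a strong Lefschetz element of a quadratic complete intersection in a prescribed subspace of dimension at most $n+1$. By Theorem~\ref{main1} no such embedding is available for complete intersections in general.

\section{Some consequences}

In this section $K$ is algebraically closed. A statement holds for the {\bf general} Artinian complete intersection of type $(d_1,\dots,d_n)$ if it holds for all $(f_1,\dots,f_n)$ in a nonempty open subset of $\prod_iR_{d_i}$.

\begin{theorem}\label{general}
Let $A$ be a general Artinian complete intersection of type $(d_1,\dots,d_n)$.
\begin{enumerate}
\item[(1)] Suppose that exactly $k$ of the $d_i$ are equal to $2$, that some $d_i$ is equal to $3$, and that $(k-1)(k-2)>6(n-k)$. Then $A$ has no embedding in a quadratic complete intersection.
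\item[(2)] Let $N$ be an integer with $N\binom N2<\sum_i\dim A_{d_i}$. Then $A$ has no embedding in an Artinian quadratic complete intersection of socle degree $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g_1,\dots,g_k$ be the quadrics and let $f$ be a cubic among the generators. If an embedding exists, then by Proposition~\ref{height} there is a subspace $\Pi\subset R_1$ of dimension $n-k$ with $f\in(\Pi,g_1,\dots,g_k)$. The ring $R/(\Pi)$ is a polynomial ring in $k$ variables. So, for fixed $\Pi$ and $g_i$, such cubics form a subspace of codimension at least
\[
\binom{k+2}3-k^2=\binom k3 .
\]
The subspaces $\Pi$ form a variety of dimension $k(n-k)$, and our hypothesis says that $k(n-k)<\binom k3$. Hence the tuples $(g_1,\dots,g_k,f)$ for which $\Pi$ exists form a constructible set which is not dense.

(2) We may assume that $N\geq n$. Fix a polynomial ring $P\supset R$ in $N$ variables and put $c=\sum(d_i-1)$. Let $U$ be the set of $N$-dimensional subspaces $Q\subset P_2$ spanned by regular sequences. It is open in a Grassmannian of dimension $N\binom N2$. Let $X\subset\prod_iR_{d_i}$ be the open set of regular sequences, and put
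\[
\Gamma=\{(Q,(f_i))\in U\times X\mid f_1,\dots,f_n\in QP,\ R_c\not\subset QP\}.
\]
This set is locally closed, because the Hilbert function of $QP$ is constant on $U$. If $R/(f_1,\dots,f_n)$ has an embedding of the stated kind, a linear change of coordinates in $P$ shows that $(f_i)$ is in the image of $\Gamma$.

For a point of $\Gamma$, the map $R/(f_1,\dots,f_n)\to P/QP$ is injective by FACTS~\ref{facts}\,(\ref{f_socle}). Thus the ideal $(f_1,\dots,f_n)=R\cap QP$ is determined by $Q$. So each fiber of $\Gamma\to U$ has dimension at most $\sum_i(\dim R_{d_i}-\dim A_{d_i})$. It follows that
\[
\dim\Gamma\leq N\binom N2+\dim X-\sum_i\dim A_{d_i}<\dim X,
\]
and the image of $\Gamma$ is not dense in $X$.
\end{proof}

\begin{corollary}\label{almost_all}
Fix $n\geq5$. Among the types $(d_1,\dots,d_n)$ with all $d_i\leq L$, the proportion of those for which the general complete intersection violates the bold conjecture tends to $1$ as $L\to\infty$. The conjecture also fails for $n$ general cubics if $n\geq21$, and for $n$ general quartics if $n\geq15$.
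\end{corollary}

\begin{proof}
We use Theorem~\ref{general}\,(2) with $N=c=\sum(d_i-1)$. If $d$ is the least of the $d_i$, then
\[
\dim A_d\geq\binom{d+n-1}{n-1}-n\geq\frac{d^4}{24}-n,\qquad c\binom c2<\frac{(nL)^3}2 .
\]
So the theorem applies as soon as $d\geq C_nL^{3/4}$, for a constant $C_n$ depending only on $n$. This proves the first assertion.

If all $d_i$ are equal to $d$, the hypothesis of the theorem reads
\[
\binom{n+d-1}d-n>(d-1)\binom{n(d-1)}2 .
\]
For $d=3$ this is $n^2-21n+8>0$, and for $d=4$ it is $(n+1)(n+2)(n+3)-24>108(3n-1)$. These hold for $n\geq21$ and for $n\geq15$ respectively.
\end{proof}

The case of quartics shows that the variable $z$ in Theorem~\ref{main2} cannot be omitted. The next two corollaries show in what sense the powers of two are forced.

\begin{corollary}\label{degree_sets}
Let $D$ be a set of integers $\geq2$ which contains $2$. The following conditions are equivalent.
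\begin{enumerate}
\item[(1)] Over every algebraically closed field, every Artinian complete intersection with generator degrees in $D$ has an embedding in an Artinian quadratic complete intersection.
\item[(2)] Every element of $D$ is a power of two.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main2}\,(1), condition (2) implies (1). Conversely, suppose that $d\in D$ has an odd prime factor $p$, and let $K$ have characteristic $p$. Put
\[
E=K[y_1,\dots,y_d]/(y_1^2,\dots,y_d^2),\qquad A=E[x]/(x^d-y_1\cdots y_d).
\]
Suppose that $A\subset B$, where $B$ is an Artinian quadratic complete intersection in $N$ variables. The $y_i^2$ can be taken as $d$ of the defining quadrics of $B$. Hence $B/(y_1,\dots,y_d)$ is an Artinian algebra defined by $N-d$ quadrics in $N-d$ variables, and it has length $2^{N-d}$. By Nakayama's lemma and a comparison of lengths, $B$ is a free $E$-module of rank $2^{N-d}$.

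Let $\Tr:B\to E$ be the trace. For a square matrix $M$ over a commutative ring of characteristic $p$ one has $\Tr(M^p)=(\Tr M)^p$. Therefore
\[
2^{N-d}y_1\cdots y_d=\Tr(x^d)=\bigl(\Tr(x^{d/p})\bigr)^p .
\]
The right side is the $p$-th power of an element of positive degree in $E$, so it is zero. The left side is not zero, since $p$ is odd. This is a contradiction.
\end{proof}

\begin{corollary}\label{domain}
Let $A$ be a complete intersection of type $(d_1,\dots,d_r)$ which is a domain. Then $A$ has an embedding in a quadratic complete intersection which is a finite $A$-module if and only if every $d_i$ is a power of two.
\end{corollary}

\begin{proof}
The ``if'' part is Theorem~\ref{main2}\,(1). If $A\subset B$ is a finite extension, the multiplicity of $B$ is the multiplicity $\prod d_i$ of $A$ times the rank of $B$ over $A$. If $B$ is quadratic, its multiplicity is a power of two.
\end{proof}

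The following example shows that in few variables the new variable may be unnecessary even when the generators do not factor.

\begin{example}
Let $K$ have characteristic zero and let $A=K[x_1,x_2,x_3]/(f_1,f_2,f_3)$ be any complete intersection of type $(4,4,4)$. By Bertini's theorem we may assume that the $f_i$ define smooth curves. It is classical that a smooth plane quartic has a symmetric determinantal equation with quadratic entries \cite[\S6.2]{Dolgachev}. So $f_i=a_ic_i-b_i^2$ for some quadrics $a_i,b_i,c_i$. Put
\[
B=K[x_1,x_2,x_3,u_1,v_1,u_2,v_2,u_3,v_3]/(u_i^2-a_i,\ u_iv_i-b_i,\ v_i^2-c_i\mid i=1,2,3).
\]
The group $G=\{\pm1\}^3$ acts on $B$ by $(u_i,v_i)\mapsto\pm(u_i,v_i)$. The invariants of $K[u_i,v_i]$ are generated by $u_i^2,u_iv_i,v_i^2$, subject to the one obvious relation. Since the nine quadrics are invariant, it follows that $B^G=A$. Hence $B$ is Artinian. It is a quadratic complete intersection of socle degree $9$, and $A\subset B$ is a full embedding.
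\end{example}

\section{Appendix}

The following lemma was used in the proof of Theorem~\ref{main1}\,(2).

\begin{lemma}\label{linear_factor}
Assume that $K$ is algebraically closed of characteristic zero. Let $T=R/(f_1,\dots,f_{n-1})$ be a complete intersection of type $(d_1,\dots,d_{n-1})$, where $n\geq2$, and put $s=\sum(d_i-1)$. If $f\in T_d$ is a nonzerodivisor and $d\geq s$, then $f\in\lambda T_{d-1}$ for some $\lambda\in T_1$.
\end{lemma}

\begin{proof}
Choose a nonzerodivisor $l\in T_1$. Then $T/lT$ is Artinian Gorenstein of socle degree $s$. If $d>s$ we have $T_d=lT_{d-1}$. So assume that $d=s$.

Let $O=T/(l-1)$. This is an ungraded Artinian algebra of length $\prod d_i\geq2$. Each $T_t$ maps injectively into $O$, and we denote its image by $O_t$. Then $O_{t-1}\subset O_t$ and $O_t/O_{t-1}\cong(T/lT)_t$. In particular $O_s=O$, and $O_{s-1}$ is the kernel of a linear function $\rho:O\to K$. The element $f$ is a unit in $O$. It suffices to find a unit $\lambda\in O_1$ with
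\[
\Phi(\lambda):=\rho(f\lambda^{-1})=0 .
\]

We make two observations. First, $\rho$ vanishes on no nonzero ideal. Indeed, if $a\in O_t\setminus O_{t-1}$, then duality in $T/lT$ gives $b\in O_{s-t}$ with $ab\notin O_{s-1}$. Second, the inverses of the units in $O_1$ span $O$. Indeed, let $v\in O_1$. A linear function which vanishes on $(1-tv)^{-1}$ for almost all $t\in K$ vanishes on $v^s$, and the elements $v^s$ span $O$ by FACTS~\ref{facts}\,(\ref{f_waring}).

For each point $p\in{\rm Spec}\,O$, let $\epsilon_p$ be the corresponding idempotent, and write $a(p)\in K$ for the value of $a\in O$ at $p$. Then $\Phi=\sum_p\Phi_p$, where
\[
\Phi_p(\lambda)=\rho(\epsilon_pf\lambda^{-1})=\sum_{k\geq0}\frac{\rho\bigl(\epsilon_pf\,(\lambda(p)-\lambda)^k\bigr)}{\lambda(p)^{k+1}}
\]
and the sum over $k$ is finite. Thus $\Phi_p$ is a homogeneous rational function of degree $-1$ on $O_1$, whose denominator is a power of $\lambda(p)$. By the two observations it is not zero. Having negative degree, it has a pole along the hyperplane $\lambda(p)=0$. These hyperplanes are distinct, because $O_1$ contains $1$ and generates $O$. Hence
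\[
\Phi(\lambda)=\frac{F(\lambda)}{\prod_p\lambda(p)^{k_p}},\qquad k_p\geq1,
\]
where $F$ is a form of degree $\sum k_p-1$ which is divisible by none of the $\lambda(p)$.

If $F$ is not constant, it has a zero outside all the hyperplanes, and this is the required unit. Suppose that $F$ is constant. Then there is only one point $p$, and $k_p=1$. By the second observation $\rho(fa)=F\cdot a(p)$ for all $a\in O$. So $\rho$ vanishes on the maximal ideal of $O$, which is not zero. This contradicts the first observation.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether the bold conjecture holds in embedding dimensions three and four. Also, in characteristic zero our only obstruction which is independent of the socle degree comes from cubics. We do not know whether, in that characteristic, every complete intersection of type $(2,\dots,2,5)$ has an embedding in a quadratic complete intersection.
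\end{remark}

\begin{thebibliography}{99}

\bibitem{BMMN}
M.\ Boij, J.\ C.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel,
\emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections},
arXiv:2610.25521 (2026).

\bibitem{BH}
W.\ Bruns and J.\ Herzog,
Cohen--Macaulay Rings, Cambridge Studies in Advanced Mathematics, 39, Cambridge University Press, 1993.

\bibitem{Dolgachev}
I.\ V.\ Dolgachev,
Classical Algebraic Geometry: A Modern View, Cambridge University Press, 2012.

\bibitem{Fulton}
W.\ Fulton,
Intersection Theory, Second Edition, Springer-Verlag, 1998.

\bibitem{HMMNWW}
T.\ Harima, T.\ Maeno, H.\ Morita, Y.\ Numata, A.\ Wachi and J.\ Watanabe,
The Lefschetz Properties, Lecture Notes in Mathematics, 2080, Springer-Verlag, 2013.

\bibitem{HWW}
T.\ Harima, A.\ Wachi and J.\ Watanabe,
\emph{The quadratic complete intersections associated with the action of the symmetric group},
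Illinois J.\ Math.\ \textbf{59}, no.\ 1, 99--113 (2015); arXiv:1501.06982.

\bibitem{IMMSW}
A.\ Iarrobino, P.\ Macias Marques, C.\ McDaniel, A.\ Seceleanu and J.\ Watanabe,
\emph{Cohomological blow ups of graded Artinian Gorenstein algebras along surjective maps},
arXiv:2109.05065 (2021).

\bibitem{McD}
C.\ McDaniel,
\emph{Some remarks on Watanabe's bold conjecture},
arXiv:1603.09401 (2016).

\end{thebibliography}
\end{document}
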